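\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nor}{^{\mathrm{nor}}}
\newcommand{\colim}{\operatorname*{colim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\height}{ht}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{Normal maps, Serre quotients and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

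\begin{abstract}
We give a short proof of the Coley--Weibel localization theorem for the
$K$-theory of non-additive categories, such as monoid sets, directly from
Quillen's Theorems A and B. We also correct the statement: the quotient
functor is exact, but it cannot always be regular.
\end{abstract}
\maketitle

The finitely generated sets over a noetherian pointed monoid $A$ have a
good notion of exact sequence, and so do the partially cancellative ones.
Their $K$-theories are studied in \cite{CLS} and \cite{HW}. Neither category
is additive, so Quillen's localization theorem \cite[\S5]{Q} does not apply.
The main theorem of Coley and Weibel \cite[4.4, 4.5]{CW} is a substitute.
To a Serre subcategory $\cC$ of an {\it adherent} category $\cM$, it
associates a quotient $\cM/\cC$ and a fibration sequence
\[ K(\cC)\to K(\cM)\to K(\cM/\cC). \]
Their proof constructs $\cM/\cC$, passes to double categories, checks the
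ACGW axioms and a filteredness condition, and then invokes the localization
theorem of Campbell and Zakharevich \cite{CZ}. It is the simplest proof we
know of, and is the streamlined one cited in \cite[\S2]{HW2}.

This paper gives a direct proof, whose only homotopical input is
\cite[\S1]{Q}. There are two simplifications. First, $K$-theory only sees
the {\it normal} maps, and for these Gabriel's quotient is easy to construct.
Second, Quillen's argument, which \cite{CZ} follows, takes a colimit over all
the lifts to $\cM$ of an object of $\cM/\cC$. We use only the quotients of a
single lift, and finish by contracting an explicit poset. The filteredness
condition then disappears. The fibration follows from two lemmas:
Lemma \ref{lem:k} is adapted from Quillen, and Lemma \ref{lem:pi} is the
new step.

One clause of the theorem in \cite{CW} is false and has to be changed.
The functor $\cM\to\cM/\cC$ cannot in general both be regular and induce the
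fibration (Example \ref{ex:false}). We prove the fibration for every Serre
subcategory, using the universal {\it exact} quotient. We also prove that
the universal {\it regular} quotient exists, and that the quotient described
in \cite{CW} has the same $K$-theory as ours whenever it has the properties
claimed there.

The paper is arranged as follows. Section \ref{sec:normal} introduces normal
maps, and Section \ref{sec:quotient} states the theorems.
Section \ref{sec:gersten} recovers the chief application in \cite{CW},
Gersten's Conjecture for monoid schemes. The proofs of the theorems, which do
not depend on it, are in Sections \ref{sec:construct} and \ref{sec:fibration}.
Section \ref{sec:compare} compares the various quotients.

\section{Normal maps and $K$-theory}\label{sec:normal}

Let $\cM$ be an essentially small pointed category in which every kernel has
a cokernel. By an {\it admissible monic}, or a {\it subobject}, we mean a
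kernel $X'\into X$. The sequences $X'\into X\onto X/X'$ are called
{\it exact}, and so are the functors preserving them. A map is {\it normal}
if it factors as $X\onto X/X'\into Y$; cf.\ \cite{CLS}.

\begin{defn}
We say that $\cM$ is {\it amalgamating} if:
\begin{itemize}
\item[(N1)] composites of normal maps are normal;
\item[(N2)] any two admissible monics $X'\into X$, $X'\into Y$ have a pushout
$X\cup_{X'}Y$, and the maps from $X$ and $Y$ to it are admissible monics;
\item[(N3)] for subobjects $X,Y$ of $Z$, the map $X\cup_{X\cap Y}Y\to Z$ is an
admissible monic.
\end{itemize}
\end{defn}

By (N1), the normal maps form a subcategory $\cM\nor$. It is
{\it Puppe-exact}: it has kernels and cokernels, and every map is a cokernel
followed by a kernel. To see that the kernels and cokernels of $\cM$ serve in
$\cM\nor$, we need two cancellation rules. If $m$ is monic and $mg$ is
normal, then $g$ is normal, because $mh=\ker(u)$ implies $h=\ker(um)$.
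If $p\colon X\onto X/X'$ and $gp$ is normal with kernel $X''$, then $g$ is
normal, because $X/X'\to X/X''$ is the cokernel of the normal map
$X''\to X/X'$. Images, intersections, unions and the Noether isomorphisms are
available in any Puppe-exact category \cite[I.15--16]{M}, and exact functors
preserve them.

A {\it layer} of $Y$ is a pair of subobjects $Y_1\subset Y_2$. The category
$Q\cM=Q\cM\nor$ has the objects of $\cM$, and a morphism $X\to Y$ is a layer of
$Y$ with an isomorphism $X\cong Y_2/Y_1$. The coproduct $\vee$ preserves
cokernels, and it preserves admissible monics by (N2). It therefore makes
$Q\cM$ symmetric monoidal, and $K(\cM)=\Omega BQ\cM$ is a connective spectrum.

\begin{ex}\label{ex:sets}
Abelian categories are amalgamating. So is any full subcategory of pointed
$A$--sets closed under subobjects, quotients $X/X'$, and pushouts of pairs of
injections. Here a map is normal when it is injective outside its kernel.
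This covers finitely generated sets over a noetherian monoid, and those which
are {\it partially cancellative} (pc), meaning that $ax=bx\ne\ast$ implies
$a=b$. The same holds for sheaves on a monoid scheme, with or without
supports, and for the arrow categories of these examples.
\end{ex}

\begin{defn}(\cite[8.4]{CW})
A pointed regular category is {\it adherent} if (A1) pushout squares along
kernels are pullbacks, (A2) all monics are kernels, and (A3) the map
$X\cup_{X\cap Y}Y\to Z$ is monic for all subobjects $X,Y$ of $Z$.
We have stated (A3) in the form used in \cite[8.5]{CW}. As in
\cite[\S\S8--9]{CW}, cokernels of monics and pushouts of pairs of monics are
understood to exist.
\end{defn}

\begin{lem}
Adherent categories are amalgamating.
\end{lem}

\begin{proof}
If $Y\to P$ is the pushout of $X'\into X$ along a regular epi $X'\to Y$, then
$Y\to P$ is monic. Indeed, by (A1) it becomes monic after pullback along the
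regular epi $X\to P$, which suffices in a regular category.

Axiom (N3) follows from (A2) and (A3). It shows that $X\vee Y\to X\times Y$ is
always monic, so $X'\vee Y\to X\vee Y$ is monic when $X'\into X$ is. Given
$X'\into Y$, push this monic out along the split epi $X'\vee Y\to Y$. The
result is $Y\to X\cup_{X'}Y$, which proves (N2).

For (N1), admissible monics compose by (A2). A composite
$X\onto Y\onto Y/Y'$ is the cokernel of the preimage of $Y'$, since that
preimage maps to $Y'$ by a regular epi. Finally, with $P=X\cup_{X\cap Y}Y$, a
composite $X\into Z\onto Z/Y$ factors as
$X\onto X/(X\cap Y)\cong P/Y\to Z/Y$. The last map is monic, being the
pushout of $P\into Z$ along $P\onto P/Y$.
\end{proof}

\section{The quotient $\cM/\cC$}\label{sec:quotient}

Let $\cM$ be amalgamating; for example, it may be adherent.

\begin{defn}
A full subcategory $\cC$ containing $0$ is {\it Serre} if, for every
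$X'\into X$, the object $X$ is in $\cC$ exactly when $X'$ and $X/X'$ are.
We do not require closure under finite limits.

A subobject $X'\subset X$ is {\it small} if $X'\in\cC$, and {\it dense} if
$X/X'\in\cC$. A {\it weak equivalence} is a normal map with small kernel and
dense image. We define $q\colon\cM\nor\to\cM/\cC$ by formally inverting the
weak equivalences.
\end{defn}

The next two theorems are proved in Sections \ref{sec:construct} and
\ref{sec:fibration}. For abelian categories they are due to Gabriel \cite{G}
and Quillen \cite{Q}.

\begin{thm}\label{thm:quotient}
Let $\cC$ be a Serre subcategory of $\cM$.
\begin{enumerate}
\item[(a)] With $D$ ranging over the dense subobjects of $X$, and $T$ over the
small subobjects of $Y$,
\[ \Hom_{\cM/\cC}(qX,qY)=\colim_{D,T}\Hom_{\cM\nor}(D,Y/T). \]
\item[(b)] The category $\cM/\cC$ is Puppe-exact and $q$ is exact. Every
subobject of $qX$ comes from a subobject of $X$, and $qX\cong0$ if and only if
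$X\in\cC$.
\item[(c)] The functor $q$ is initial among exact functors on $\cM\nor$ which
vanish on $\cC$.
\end{enumerate}
\end{thm}

By (b), $q(f)$ is invertible exactly when $f$ is a weak equivalence.
Since $\vee$ preserves weak equivalences, it descends to $\cM/\cC$, and $q$
induces a map of spectra.

\begin{thm}\label{thm:main}
For every Serre subcategory $\cC$ of $\cM$, the sequence
$BQ\cC\to BQ\cM\to BQ(\cM/\cC)$ is a homotopy fibration. Hence so is
\[ K(\cC)\to K(\cM)\to K(\cM/\cC). \]
\end{thm}

\begin{ex}\label{ex:false}
In general no regular functor can take the place of $q$. Let $\cM$ be the
adherent category of finite pointed $\Z/2$--sets, and let $\cC$ consist of
those with trivial action. This is a Serre subcategory closed under finite
limits, as \cite{CW} requires.

Every $X$ has a map to $S^0\in\cC$ with kernel $0$, which sends all points
other than $\ast$ to the non-basepoint. If $F$ preserves finite limits and
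vanishes on $\cC$, then
\[ FX=\ker(FX\to FS^0)=F(0)=0. \]
So $F$ is zero on $K_0(\cM)$. But $K_0(\cC)\to K_0(\cM)$ is not onto, as one
sees by counting free orbits. Thus \cite[4.4]{CW} and \cite[4.5]{CW} cannot
hold for the same functor. The step that fails in \cite[8.8]{CW} is that the
preimage of a dense subobject under an arbitrary map need not be dense.
\end{ex}

\section{Gersten's Conjecture}\label{sec:gersten}

Let $S$ be a monoid scheme of finite type. Let $\cM(S)$ denote either the
finitely generated quasi-coherent sheaves of pointed sets on $S$ or, when $S$
is pc, the pc ones. We treat both cases at once and write $K'(S)$ for
$K(\cM(S))$; in the first case it is called $G(S)$ in \cite{CW}. For $Z$
closed, $\cM_Z(S)$ consists of the sheaves supported on $Z$.

\begin{lem}\label{lem:open}
If $j\colon U\to S$ is open with complement $W$, then $j^*$ induces an
equivalence $\cM_Z(S)/\cM_{Z\cap W}(S)\simeq\cM_{Z\cap U}(U)\nor$.
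\end{lem}

\begin{proof}
As for noetherian schemes, any $V$ on the right is the restriction of a
finitely generated subsheaf of $j_*V$. This is supported on $Z$, and is pc in
the pc case. So the functor is essentially surjective.

Let $I$ be the ideal of $W$. The subobjects $I^nX$ are dense in $X$, and
$I^nX\to j_*j^*X$ is injective for $n\gg0$. To see this on an affine open with
monoid $A$, apply the Artin--Rees lemma to the $I$-power torsion of the
$\Z[A]$-module $\Z[X]$. Two maps $D\to Y/T$ agreeing on $U$ therefore agree on
some $I^nD$, so the functor is faithful.

Now let $\phi\colon j^*X\to j^*Y$ be normal. After dividing $X$ by the kernel
of $X\to j_*j^*Y$, we may assume that $\phi$ is injective. Fix $n\gg0$. The
image of $X$ in $(j_*j^*Y)/I^nY$ is finitely generated and vanishes on $U$.
Hence $\phi$ restricts to an injection $I^mX\to I^nY$ for $m\gg0$, and the
functor is full.
\end{proof}

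Filter $\cM(S)$ by codimension of support. By Lemma \ref{lem:open}, the
$K$-theory of the $p$th quotient is a sum over the points $s$ of height $p$.
The summand at $s$ is the $K$-theory of sets over the stalk $A_s$ which are
killed by a power of its maximal ideal $\mathfrak m$.

Quillen's d\'evissage argument identifies this summand with
$K'(A_s/\mathfrak m)$. Indeed, if $\mathfrak m^{r+1}X=0$ with $r\ge1$, put
$X'=\mathfrak mX$. The poset of layers of $X$ killed by $\mathfrak m^r$ is
contracted by
\[ (X_1,X_2)\le(X_1\cap X',X_2)\ge(X_1\cap X',X_2\cap X')\le(0,X'), \]
so Theorem A lets us pass from $r$ to $r+1$. Theorem \ref{thm:main} now gives
the coniveau spectral sequence
\[
E_1^{p,-n}=\bigoplus_{\height(s)=p}K'_{n-p}(A_s/\mathfrak m)
\Rightarrow K'_{n-p}(S).
\]

A monoid is {\it 0-smooth} if it has the form $\Gamma_+[x_1,\dots,x_m]$, where
$\Gamma$ is a finitely generated abelian group.

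\begin{thm}[{\cite[7.2]{CW}}]
If $A$ is 0-smooth, then
\[ 0\to K'_n(A)\to E_1^{0,-n}\to E_1^{1,-n}\to\cdots \]
is exact. If $S$ has 0-smooth stalks, then
$E_2^{p,-n}\cong H^p(S,\mathcal K'_n)$, where $\mathcal K'_n$ is the sheaf
associated to $K'_n$.
\end{thm}

\begin{proof}
The first claim gives a flasque resolution of $\mathcal K'_n$, and so implies
the second. It suffices to prove $E_2^{p,-n}(A)=0$ for $p>0$. We use induction
on $m$, the case $m=0$ being trivial. Write $A=B[x]$, and let
$i_*\colon\cM(B)\to\cM(A)$ make $x$ act as zero. Then $i_*$ and localization
give an exact sequence of complexes
\[
0\to E_1^{*-1,1-n}(B)\to E_1^{*,-n}(A)\to E_1^{*,-n}(A[1/x])\to0.
\]
The inductive hypothesis applies to $B$ and $A[1/x]$. So $E_2^{p,-n}(A)=0$ for
$p\ge2$, and $E_2^{1,-n}(A)=E_\infty^{1,-n}(A)$ is the image of
$i_*\colon K'_{n-1}(B)\to K'_{n-1}(A)$. It remains to show that this map is
zero.

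Let $\cN$ be the category of arrows $X_0\to X_1$ in $\cM(B)$. By
Theorem \ref{thm:quotient}(a), the source functor identifies its quotient by
the objects $0\to X_1$ with $\cM(B)\nor$. By Theorem \ref{thm:main}, source and
target give $K_*(\cN)\cong K'_*(B)^2$. So on $K$-groups the functor
$X\mapsto(X=X)$ is the sum of $X\mapsto(X\to0)$ and $X\mapsto(0\to X)$.
Apply the exact functor $\cN\to\cM(A)$ sending $X_0\to X_1$ to
$X_0\vee X_1x\vee X_1x^2\vee\cdots$, where $x$ acts on $X_0$ through the arrow.
The three functors become $X[x]$, $i_*X$ and $xX[x]\cong X[x]$. Hence $i_*=0$.
\end{proof}

\section{Construction of the quotient}\label{sec:construct}

The construction is Gabriel's \cite{G}, carried out in a Puppe-exact category
(see \cite{Gr} for homological algebra in that setting). We claim no novelty
for it. Defining $\cM/\cC$ as a localization saves us from constructing the
composition by hand. In this section and the next, all maps in $\cM$ are
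normal.

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Write $H(X,Y)$ for the colimit in (a). It is directed, since the Noether
isomorphisms show that unions of two small subobjects are small and
intersections of two dense ones are dense. It is a functor of $Y$, since
images of small subobjects are small.

The class $[f]$ of $f\colon D\to Y/T$ is zero if and only if $f(D)\in\cC$.
Indeed, if $f(D)\in\cC$ then $\ker f$ is dense. Conversely, if $[f]=0$ then
$f(D')\in\cC$ for some dense $D'$, and $f(D)/f(D')$ is a quotient of $D/D'$.

Given $Y'\into Y$ and a small $T\subset Y$, we have the exact sequence
\[ Y'/(T\cap Y')\into Y/T\onto Y/(T\cup Y'). \]
It shows that $H(X,Y')\to H(X,Y)$ is injective. If $[f]$ vanishes in
$H(X,Y/Y')$, then $D\to Y/(T\cup Y')$ has dense kernel, and $f$ maps this
kernel to $Y'/(T\cap Y')$. Therefore
\begin{equation}\label{eq:left}
H(X,Y')=\ker\bigl(H(X,Y)\to H(X,Y/Y')\bigr).
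\end{equation}
In particular, $H(X,-)$ inverts dense inclusions. It inverts $Y\onto Y/T$ for
small $T$ by cofinality. So it is a functor on $\cM/\cC$.

Define $\theta\colon H(X,Y)\to\Hom(qX,qY)$ by
$\theta[f]=q(p)^{-1}q(f)q(i)^{-1}$, where $i\colon D\into X$ and
$p\colon Y\onto Y/T$. It is natural in $Y$, so
$\theta(\phi_*[\id_X])=\phi$ for every $\phi\colon qX\to qY$. Conversely,
$i_*[\id_D]=[\id_X]$ and $f_*[\id_D]=p_*[f]$, so that
$(\theta[f])_*[\id_X]=[f]$. This proves (a).

By (a), $q0$ is a zero object. By \eqref{eq:left} and its dual, $q$ takes
exact sequences to kernel--cokernel pairs. (The dual is available because we
have used only that $\cM\nor$ is Puppe-exact.) Every map in $\cM/\cC$ is
isomorphic to some $q(f)$, so $\cM/\cC$ is Puppe-exact. A subobject of $qX$ is
the kernel of some $\theta[f]$, so it is $q(\ker f)$. Also $[\id_X]=0$ exactly
when $X\in\cC$. This proves (b).

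An exact functor vanishing on $\cC$ inverts weak equivalences, so it factors
uniquely through $q$. The induced functor is exact because exact sequences
lift, by (b). This proves (c).
\end{proof}

\section{The fibration sequence}\label{sec:fibration}

We use the following facts from \cite[\S1]{Q}. Natural transformations give
homotopies, so a functor with an adjoint is a homotopy equivalence. In a
directed system of categories and homotopy equivalences, each term maps to the
colimit by a homotopy equivalence. {\it Theorem A} says that
$F\colon\mathcal A\to\cB$ is a homotopy equivalence if every comma category
$F/b$ is contractible. {\it Theorem B} says that
$b\backslash F\to\mathcal A\to\cB$ is a homotopy fibration if every morphism
$b'\to b''$ induces a homotopy equivalence $b''\backslash F\to b'\backslash F$.

Fix $L$ in $\cM$. Following Quillen, let $\cE_L$ be the category whose objects
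are the weak equivalences $h\colon X\to L$. A morphism from $h$ to
$g\colon Y\to L$ is a morphism $X\cong Y_2/Y_1$ of $Q\cM$ such that $g|_{Y_2}$
is the composite of $Y_2\onto X$ and $h$. In that case
$\ker h\cong(Y_2\cap\ker g)/Y_1$, the subobject $Y_1$ is small, and $Y_2$ is
dense. So we have functors
\begin{align*}
k&\colon\cE_L\to Q\cC, & h&\mapsto\ker h,\\
\pi&\colon\cE_L\to qL\backslash Qq, & h&\mapsto(X,\,q(h)^{-1}\colon qL\to qX).
\end{align*}

\begin{lem}\label{lem:k}
The functor $k$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We show that each $k/T$ is contractible. An object $x$ of $k/T$ is a weak
equivalence $h\colon X\to L$, a layer $T_1\subset T_2$ of $T$, and an
identification $\ker h=T_2/T_1$. Let $y$ be another object, given by
$g\colon Y\to L$ and $U_1\subset U_2$. A morphism $x\to y$ requires
$U_1\subset T_1\subset T_2\subset U_2$, and its layer has $Y_1=T_1/U_1$. It is
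then the same thing as an admissible monic over $L$,
\begin{equation}\label{eq:mor}
X\into Y/(T_1/U_1),
\end{equation}
which restricts on $\ker h$ to the inclusion $T_2/T_1\subset U_2/T_1$.

Let $\cB$ be the full subcategory where $T_2=T$. Given $x$, use (N2) to form
$\bar X=X\cup_{\ker h}(T/T_1)$. Since $\bar X/(T/T_1)=X/\ker h$, the map $h$
extends to a weak equivalence $\bar X\to L$ with kernel $T/T_1$. This gives a
morphism $x\to\bar x$ with $\bar x\in\cB$. If $y\in\cB$, then in
\eqref{eq:mor} the subobject $X$ meets $T/T_1$ in $\ker h$. By (N3),
\eqref{eq:mor} extends uniquely to a morphism $\bar x\to y$. So the inclusion
$\cB\subset k/T$ has a left adjoint.

Let $\cB_0\subset\cB$ be the full subcategory where $T_1=T$. By \eqref{eq:mor},
this inclusion has the right adjoint $y\mapsto(Y/\ker g\into L)$, and $\id_L$
is terminal in $\cB_0$.
\end{proof}

\begin{lem}\label{lem:pi}
The functor $\pi$ is a homotopy equivalence.
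\end{lem}

\begin{proof}
For small $T\subset T'\subset L$, composition with $p\colon L/T\onto L/T'$ is
a functor $p_*\colon\cE_{L/T}\to\cE_{L/T'}$. The inclusions
$\ker h\into\ker ph$ form a natural transformation $k\to kp_*$, so $p_*$ is a
homotopy equivalence by Lemma \ref{lem:k}. Hence so is
$\cE_L\to\cE=\colim_T\cE_{L/T}$. Identifying each $q(L/T)$ with $qL$, we extend
$\pi$ to $\bar\pi\colon\cE\to qL\backslash Qq$. We apply Theorem A to
$\bar\pi$.

An object $z$ of $qL\backslash Qq$ is an object $Z$ of $\cM$, a layer
$V_1\subset V_2$ of $qZ$, and a map $\rho\colon V_2\onto qL$ with kernel $V_1$.
Replacing each $X\to Z$ in $Q\cM$ by its layer, we see that $\bar\pi/z$ is
equivalent to the following poset $\Lambda$. An element is a triple $(C,D,h)$,
where $C\subset D$ is a layer of $Z$ and
$h\in\colim_T\Hom_{\cM\nor}(D,L/T)$, such that
\[ qC=V_1,\qquad qD=V_2,\qquad h|_C=0,\qquad q(h)=\rho. \]
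(These conditions make $D/C\to L/T$ a weak equivalence.) We have
$(C,D,h)\le(C',D',h')$ when $C'\subset C$, $D\subset D'$ and $h'|_D=h$.

The poset $\Lambda$ is nonempty. Indeed, by Theorem \ref{thm:quotient} we can
lift $V_2$ to a subobject of $Z$, represent $\rho$ by a map $h$ on a dense
subobject $D$ of the lift, and take $C=\ker h$.

Now take finitely many elements $(C_i,D_i,h_i)$. Since $q$ preserves
intersections, the $h_i$ all represent $\rho$ on $\bigcap D_i$. By
Theorem \ref{thm:quotient}(a), they have a common restriction $h$ to some dense
$D\subset\bigcap D_i$. Put $C=D\cap\bigcap C_i$. Then in $\Lambda$ we have
\[ (C_i,D_i,h_i)\ \le\ (C,D_i,h_i)\ \ge\ (C,D,h), \]
and the middle term is an order-preserving function of the left one. So the
inclusion of any finite subposet of $\Lambda$ is null-homotopic, and $\Lambda$
is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
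The functor $T\mapsto(L\vee T\onto L)$ is a section of $k$ up to isomorphism.
By the two lemmas, its composite with $\pi$ is a homotopy equivalence
\[
\sigma_L\colon Q\cC\to qL\backslash Qq,\qquad
T\mapsto\bigl(L\vee T,\ qL\cong q(L\vee T)\bigr).
\]
For $u\colon L'\to L$ in $Q\cM$, the morphisms $u\vee T$ form a natural
transformation $\sigma_{L'}\to(qu)^*\sigma_L$. Hence $(qu)^*$ is a homotopy
equivalence. Layers lift by Theorem \ref{thm:quotient}(b), so every morphism of
$Q(\cM/\cC)$ is an isomorphism followed by some $qu$. By Theorem B, the
homotopy fiber of $Qq$ is $0\backslash Qq$. Finally, the composite of
$\sigma_0$ with $0\backslash Qq\to Q\cM$ is the inclusion of $Q\cC$.
\end{proof}

\begin{rem}
Quillen's colimit runs over all lifts of $qL$ and the weak equivalences between
them. For monoid sets this category need not be filtered. Let $A$ be free on
$t$, let $\cC$ be the $t$-torsion sets, and let $L$ be generated by $a,b$ with
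$ta=tb$. The involution exchanging $a$ and $b$ becomes the identity of $qL$.
No weak equivalence out of $L$ coequalizes it with $\id_L$, since they are all
injective.
\end{rem}

\section{Comparison with other quotients}\label{sec:compare}

Here $\cM$ is adherent and $\cC$ is a Serre subcategory. The quotient in
\cite[8.8]{CW} is defined by Gabriel's formula using {\it all} maps of $\cM$,
and is asserted there to satisfy the hypotheses of the next proposition.
So the fibration of \cite{CW} holds verbatim whenever that assertion is true.

\begin{prop}
Let $F\colon\cM\to\cN$ be an essentially surjective functor which preserves
kernels and exact sequences, vanishes on $\cC$, and induces bijections
\[ \colim_{D,T}\Hom_\cM(D,Y/T)\cong\Hom_\cN(FX,FY). \]
Then $\cM/\cC\simeq\cN\nor$, and $K(\cC)\to K(\cM)\to K(\cN)$ is a fibration
sequence.
\end{prop}

\begin{proof}
The formula shows that $\cM/\cC\to\cN$ is faithful, that $FX\cong0$ only for
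$X\in\cC$, and that every subobject of $FX$ has the form $F(\ker f)$. So it
suffices to represent each isomorphism $FX\to FY$ by a normal map. We may
assume that it is $F(f)$, for some $f\colon X\to Y$ in $\cM$.

Represent its inverse by $g\colon D\to X/T$. As $F$ preserves kernels,
$X'=f^{-1}(D)$ is dense and $U=\ker g$ is small. Shrinking $X'$ and enlarging
$T$, we may assume that $gf\colon X'\to X/T$ is the canonical map. Then
$X'/(X'\cap T)\to D/U\to X/T$ is monic, and hence so is its first factor.
By (A2), $X'\to Y/U$ is normal.
\end{proof}

Taken by itself, the statement of \cite[4.4]{CW} is true. The argument is a
standard one with fractions; cf.\ B\'enabou \cite{B}. Recall that a functor is
{\it regular} if it preserves finite limits and regular epis.

\begin{prop}
There is a regular functor $r$ from $\cM$ to a regular category which is
initial among those vanishing on $\cC$.
\end{prop}

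\begin{proof}
Let $F$ range over the regular functors vanishing on $\cC$, and let $\Sigma$ be
the class of maps inverted by every $F$. It is closed under composition and
pullback. If $sf=sg$ with $s\in\Sigma$, the equalizer of $f$ and $g$ is in
$\Sigma$. So $\Sigma$ admits a calculus of right fractions. By \cite[I.3]{GZ},
$\cM[\Sigma^{-1}]$ has finite limits and the localization functor $r$ preserves
them. Clearly $r$ vanishes on $\cC$. Up to an isomorphism of its source, every
map has the form $r(f)$. Hence the functor induced by each $F$ preserves finite
limits.

Let $e$ be a regular epi, and suppose that $r(e)$ factors through a monic
$r(f)$. Then each $F(e)$ factors through the monic $F(f)$, so $f\in\Sigma$.
Thus $r(e)$ is an extremal epi. The image factorizations of $\cM$ therefore
give pullback-stable image factorizations in $\cM[\Sigma^{-1}]$. This category
is then regular, as are $r$ and the functors induced by the $F$.
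\end{proof}

\begin{rem}
The double category of admissible monics and epics of $\cM/\cC$ is the double
category $\cM\backslash\cC$ of \cite{CZ}, in the form recalled in
\cite[9.2]{CW}. There an m-morphism is a class of diagrams
\[ X\onto W\leftarrowtail W'\twoheadleftarrow Y'\into Y \]
whose first three arrows are weak equivalences. The equivalence relation is not
spelled out in \cite{CW}; we take it to be common refinement. Let $D$ be the
preimage of $W'$ in $X$, and let $T=\ker(Y'\to W')$. The diagram amounts to a
normal map $D\to Y/T$ with small kernel, and refining it means shrinking $D$
and enlarging $T$. By Theorem \ref{thm:quotient}, the classes are the monics
$qX\to qY$. The e-morphisms are dual. The distinguished squares of $\cM/\cC$
come from those of $\cM$ up to isomorphism, because they are determined by
layers.
\end{rem}

\begin{rem}
Sarazola and Shapiro \cite{SS} derive a related fibration for double categories
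from an additivity theorem. Its third term is a $K$-theory with weak
equivalences, rather than the $K$-theory of a quotient category.
\end{rem}

\begin{thebibliography}{HW2}

\bibitem[B]{B}
J. B\'enabou, Some remarks on 2-categorical algebra I,
Bull. Soc. Math. Belg. S\'er. A 41 (1989), 127--194.

\bibitem[CZ]{CZ}
J. Campbell and I. Zakharevich,
D\'evissage and localization for the Grothendieck spectrum of varieties,
arXiv:1811.08014.

\bibitem[CLS]{CLS}
C. Chu, O. Lorscheid and R. Santhanam,
Sheaves and $K$-theory for $\mathbb F_1$-schemes,
Adv. Math. 229 (2012), 2239--2286.

\bibitem[CW]{CW}
I. Coley and C. Weibel, Localization, monoid sets and $K$-theory,
arXiv:2109.03193. (All references are to the arXiv text.)

\bibitem[G]{G}
P. Gabriel, Des cat\'egories ab\'eliennes, Bull. SMF 90 (1962), 323--448.

\bibitem[GZ]{GZ}
P. Gabriel and M. Zisman, {\it Calculus of fractions and homotopy theory},
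Springer, 1967.

\bibitem[Gr]{Gr}
M. Grandis, {\it Homological algebra: the interplay of homology with
distributive lattices and orthodox semigroups}, World Scientific, 2012.

\bibitem[HW]{HW}
C. Haesemeyer and C. Weibel, The $K'$-theory of monoid sets,
Proc. AMS 149 (2021), 2813--2824.

\bibitem[HW2]{HW2}
C. Haesemeyer and C. Weibel, $K$-theory of matroids and monoid schemes,
arXiv:2609.19497.

\bibitem[M]{M}
B. Mitchell, {\it Theory of categories}, Academic Press, 1965.

\bibitem[Q]{Q}
D. Quillen, Higher algebraic $K$-theory I,
pp. 85--147 in Lecture Notes in Math. 341, Springer, 1973.

\bibitem[SS]{SS}
M. Sarazola and B. Shapiro,
Additivity and fiber sequences for combinatorial $K$-theory,
arXiv:2107.07701.

\end{thebibliography}
\end{document}
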